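\documentclass{amsart}
\usepackage{amssymb,mathtools,enumitem}
\setlist[enumerate]{label=\alph*)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{condition}[thm]{Condition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\var}{\mathrm{var}}
\newcommand{\ac}{\mathcal{H}_{\mathrm{ac}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\slim}{s-lim}

\begin{document}

\title[Incompleteness under an integrable majorant]{Failure of asymptotic
completeness for Schr\"odinger operators with an integrable radial majorant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the condition $\int_0^\infty\sup_{|x|=r}|V(x)|\,dr<\infty$ does
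not imply asymptotic completeness in any dimension $d\ge2$. The wave operators
exist for all bounded potentials in this class. We construct smooth and
arbitrarily small ones for which the scattering operator fails to be unitary in
every interval of positive energies. They consist of sparse spherical shells,
each of which deflects a prepared wave by means of a resonant wave running
along the shell.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the pair of operators
\[
H_0=-\Delta,\qquad H=H_V=H_0+V
\]
on $L^2(\R^d)$ and the wave operators
\[
\Omega_\pm=\Omega_\pm(V)=\slim_{t\to\pm\infty}e^{itH}e^{-itH_0}.
\]
They are called complete if their ranges equal the absolutely continuous
subspace $\ac$ of $H$. In that case the scattering operator
$S=\Omega_+^*\Omega_-$ is unitary. We are interested in the following
short-range hypothesis.

\begin{condition}\label{cond}
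The potential $V$ is real and bounded, and $|V(x)|\le W(|x|)$ for some
$W\in L^1((0,\infty),dr)$.
\end{condition}

Condition~\ref{cond} is known to give existence and completeness in each of the
following situations.
\begin{enumerate}
\item $d=1$, or $V$ is spherically symmetric. See \cite[Section XI.4]{RS}.
\item $W$ is non-increasing. This is covered by the theorem of Enss \cite{Enss}
and by the stationary theory in \cite[Chapter 14]{H2}.
\item $W(r)=o(r^{-1})$. This generalization of b) is due to Vakulenko
\cite{Vak}. See also \cite[Chapter 11]{Ybook}.
\end{enumerate}
In view of a) one may expect the extra hypotheses in b) and c) to be technical.
To our knowledge it has remained undecided whether Condition~\ref{cond} alone
suffices. The purpose of this paper is to show that it does not, in any
dimension $d\ge2$. The failure occurs inside the absolutely continuous
subspace. There are states that come in as free waves and never become free
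again, because their direction of motion is turned by $45$ degrees infinitely
many times.

Vakulenko's commutator method absorbs the potential by a bounded weight of the
form $\exp(K\int^rW)$. For waves tangent to the spheres $|x|=r$, such a weight
produces an error of size $W$, against a gain of size $r^{-1}$. Our
construction makes use of exactly these waves, and it has two ingredients.

The first is a flat screen of thickness $\eta^{-1}$ and height $\eta^{5/4}$.
Its integral in the normal direction is only $O(\eta^{1/4})$. Nevertheless it
converts a normally incident wave almost entirely into an oblique one, by way
of a tangential wave of large amplitude. It does so only in an energy window of
width $\eta^2$. The algebra is that of the dark state in stimulated Raman
adiabatic passage \cite{GRSB}, and the importance of grazing waves for gratings
is classical in optics \cite{Fano}.

To make the integrals summable we need $\eta\to0$, so the windows shrink. The
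second ingredient compensates for this. The angle of deflection depends on the
energy, so a screen also acts as a prism. We tile a spherical shell with
screens so that the transmitted wave is sorted by energy twice as finely as the
incident one. The next shell can then be tuned, direction by direction, to a
window half as wide. Placing each shell far beyond its predecessors is a device
that goes back to Pearson \cite{P78}.

Let us compare with other known examples of incompleteness. Pearson's potential
\cite{P75} is unbounded and oscillates wildly near the origin. In Yafaev's
examples \cite{Y79,Y98} the potential decays slowly in certain directions, and
the additional channel runs along these. Kiselev \cite{Kis} obtained singular
continuous spectrum on the half-line, necessarily for a non-integrable
potential. Sparse spherical shells were studied by Denisov \cite{Den}, who
proved that the absolutely continuous spectrum persists. Recently Becker and
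Yang \cite{BY} disproved Simon's conjecture that this spectrum persists
whenever $\int V^2(1+|x|)^{1-d}dx<\infty$. In the smaller class given by
Condition~\ref{cond} it does persist, by Theorem~\ref{exist} below.

\subsection{Basic setting and notation}

The Fourier transform $f\mapsto\hat f$ is normalized to be unitary, and $\D$ is
the space of all $f$ with $\hat f\in C_c^\infty(\R^d\setminus\{0\})$. For
$E\subseteq\R^d$ we define $P_E$ by $\widehat{P_Ef}=1_E\hat f$. We measure
potentials and energy distributions by
\[
\|V\|_*=\|V\|_\infty+\int_0^\infty\sup_{|x|=r}|V(x)|\,dr,\qquad
\M(f)=\operatorname*{ess\,sup}_{k>0}\,k^{d-1}\!\int_{S^{d-1}}
|\hat f(k\omega)|^2d\omega .
\]
All potentials are real. We write $\langle x\rangle=(1+|x|^2)^{1/2}$, and we fix
two smooth functions $\zeta,\chi:\R\to[0,1]$ with
\[
\zeta=0\text{ on }(-\infty,0],\quad \zeta=1\text{ on }[1,\infty),\qquad
\chi=1\text{ on }[-\tfrac12,\tfrac12],\quad \supp\chi\subseteq(-1,1).
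\]
We will often use non-stationary phase \cite[Theorem 7.7.1]{H1} in this form:
for $f\in\D$, $\delta>0$ and any $N$,
\begin{equation}\label{nonstat}
|e^{-itH_0}f(x)|\le C(1+|x|+|t|)^{-N}\quad\text{if }
\dist(x,2t\supp\hat f)\ge\delta(|x|+|t|).
\end{equation}

\subsection{Results}

\subsubsection{Existence of wave operators}
Cook's integral $\int\|Ve^{-itH_0}f\|\,dt$ may diverge under
Condition~\ref{cond}. We therefore begin with the following statement.

\begin{thm}\label{exist}
Under Condition~\ref{cond} the wave operators $\Omega_\pm(V)$ exist.
\end{thm}

As usual, they are then isometries into $\ac$ that intertwine $H_0$ and $H$.

\subsubsection{States that never become free}
The main result is the following. One may take $V_0=0$.

\begin{thm}\label{main}
Let $d\ge2$, $0<\eps<1$ and $V_0\in C_c^\infty(\R^d)$. There is a potential
$V\in C^\infty(\R^d)$ with these properties.
\begin{enumerate}
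\item $\|V-V_0\|_*\le\eps$. For every multi-index $\beta$ we have
$\|\partial^\beta V\|_*<\infty$ and $\partial^\beta V(x)\to0$ as $|x|\to\infty$.
\item For every non-empty open interval $I\subseteq(0,\infty)$ there are a unit
vector $f=1_I(H_0)f$, times $t_l\to\infty$ and open sets $E_l\subseteq\R^d$
with Lebesgue measure $|E_l|\to0$, such that
\[
\|(1-P_{E_l})e^{-it_lH}\Omega_-f\|\le\eps,\qquad l\ge1 .
\]
Moreover there are unit vectors $\theta_0,\theta_1$ at angle $\pi/4$ such that
the directions of the points of $E_l$ lie within $\eps$ of $\theta_0$ for even
$l$, and within $\eps$ of $\theta_1$ for odd $l$.
\end{enumerate}
\end{thm}

For small $\eps$ the direction of the momentum in the state
$e^{-itH}\Omega_-f$ thus has no limiting distribution as $t\to\infty$.

\subsubsection{Failure of completeness}

\begin{cor}\label{incomplete}
Let $V$ be the potential of Theorem~\ref{main}.
\begin{enumerate}
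\item For every non-empty open interval $I\subseteq(0,\infty)$ there is a unit
vector $f=1_I(H_0)f$ with $\|Sf\|\le\eps$. In particular $S$ is not unitary and
$\Ran\Omega_+\ne\Ran\Omega_-$.
\item Neither wave operator is complete. For both signs, the restriction of $H$
to $\ac\ominus\Ran\Omega_\pm$ has spectrum $[0,\infty)$.
\end{enumerate}
\end{cor}

The radii of our shells are chosen by limiting arguments, so we obtain no
pointwise rate of decay for $V$. We do not know how fast $rW(r)$ has to grow in
a counterexample, and we make no claim about the singular spectrum of $H$.

\section{Existence of wave operators}

Here we prove Theorem~\ref{exist}, by keeping the oscillation in Cook's
integral. We then record a continuity property of $\Omega_\pm(V)$.

\begin{proof}[Proof of Theorem~\ref{exist}]
By density and complex conjugation it suffices to treat $f\in\D$ and
$t\to+\infty$. Put $f_t=e^{-itH_0}f$ and
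\[
\Lambda=(H+\|V\|_\infty+1)^{-1/2},\qquad V_n=V1_{\{n\le|x|<n+1\}},\qquad
w_n=\int_n^{n+1}W\,dr .
\]
The trace map $H^1(\R^d)\to L^2(\{|x|=r\})$ is bounded uniformly in $r\ge1$.
Hence by duality
\begin{equation}\label{trace}
\|\Lambda V_nu\|\le Cw_nn^{(d-1)/2}\sup_{n\le|x|\le n+1}|u(x)|,\qquad n\ge1 .
\end{equation}
We claim that $I_n(a,b)=\int_a^be^{itH}\Lambda V_nf_t\,dt$ satisfies
\begin{equation}\label{In}
\|I_n(a,b)\|\le Cw_n,\qquad n\ge1,\quad 1\le a\le b .
\end{equation}

Suppose $c_1<|\xi|<c_2$ on $\supp\hat f$, with $c_1>0$. By \eqref{nonstat} and
\eqref{trace}, the times outside $T_n=[n/(4c_2),(n+1)/c_1]$ contribute
$O(w_n)$. We may therefore assume $[a,b]\subseteq T_n$. Recall that
\[
f_t(x)=(2it)^{-d/2}e^{i|x|^2/4t}\varphi_t(x/2t),\qquad
\varphi_t=\big(e^{i|\cdot|^2/4t}f\big)^{\wedge}.
\]
The functions $\varphi_t$ and $t^2\partial_t\varphi_t$ are bounded in the
Schwartz space for $t\ge1$, and $|x|^2-n^2=O(n)$ on the support of $V_n$. So
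\eqref{trace} shows that $v(t)=e^{-in^2/4t}\Lambda V_nf_t$ obeys
\[
\|v(t)\|+n\|v'(t)\|\le Cw_nn^{-1/2},\qquad t\in[a,b].
\]
For every real $\lambda$ the phase $t\lambda+n^2/4t$ has second derivative at
least $c/n$ on $T_n$. Van der Corput's lemma \cite[Section VIII.1.2]{Stein} and
the spectral theorem give
\[
\Big\|\int_a^te^{i(sH+n^2/4s)}ds\Big\|\le Cn^{1/2},\qquad t\in[a,b].
\]
One integration by parts now yields \eqref{In}.

We have $\Lambda(e^{ibH}f_b-e^{iaH}f_a)=i\sum_{n\ge0}I_n(a,b)$. Each term tends
to zero as $a,b\to\infty$, by \eqref{nonstat}. Since $\sum w_n<\infty$, it
follows from \eqref{In} that $\Lambda e^{itH}f_t$ converges. Finally
$\Lambda^{-1}e^{itH}f_t$ is bounded and
$\|u\|^2\le\|\Lambda u\|\|\Lambda^{-1}u\|$, so $e^{itH}f_t$ converges too.
\end{proof}

\begin{lemma}\label{stable}
Let $V,V_1,V_2,\dots$ be uniformly bounded potentials that satisfy
Condition~\ref{cond}, and suppose $V_n\to V$ pointwise. Then
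$e^{itH_{V_n}}\to e^{itH_V}$ strongly for every $t$.

Suppose also that all the potentials are supported in the union of a fixed ball
and a fixed closed cone $\Gamma$. If $\hat f$ vanishes on $\pm\Gamma$, then
$\Omega_\pm(V_n)f\to\Omega_\pm(V)f$.
\end{lemma}

\begin{proof}
The first statement follows from Duhamel's formula. For the second we may
assume that $f\in\D$ and that $\supp\hat f$ is disjoint from $\pm\Gamma$. Then
\[
\|\Omega_\pm(V_n)f-e^{\pm iTH_{V_n}}e^{\mp iTH_0}f\|
\le\int_T^\infty\|V_ne^{\mp itH_0}f\|\,dt .
\]
By \eqref{nonstat} the right hand side tends to zero as $T\to\infty$, uniformly
in $n$. The same holds for $V$, and the first statement finishes the proof.
\end{proof}

\section{Resonant screens}

In this section we first explain how approximate stationary solutions give
information on wave operators. We then construct the flat screen.

\subsection{Spectral integrals}

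We use an elementary version of the spectral integrals of stationary scattering
theory, cf.\ \cite{AGJ}. Let $T$ be self-adjoint on a separable Hilbert space
$\mathcal K$. For $\rho\in C_c^\infty((0,\infty);\mathcal K)$ set
\begin{gather*}
J_T\rho=-\int_0^\infty1_{(-\infty,k^2]}(T)\rho'(k)\,dk,\qquad
\|\rho\|_\var=\int_0^\infty\|\rho'(k)\|\,dk,\\
\check\rho(t)=\int_0^\infty e^{-itk^2}\rho(k)\,2k\,dk .
\end{gather*}
For a function $c$ on $(0,\infty)$, the operator $c(\sqrt T)$ is understood to
vanish on the spectral subspace $T\le0$.

\begin{lemma}\label{J}
The map $J_T$ has the following properties.
\begin{enumerate}
\item $\|J_T\rho\|\le\|\rho\|_\var$.
\item $J_T(c\rho)=c(\sqrt T)J_T\rho$ for every bounded smooth function $c$.
\item $J_T((T-k^2)\rho)=0$ if $\rho\in C_c^\infty((0,\infty);D(T))$.
\item $2\pi J_T\rho=\int_\R e^{itT}\check\rho(t)\,dt$.
\end{enumerate}
\end{lemma}

\begin{proof}
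Part a) is obvious. If $\rho(k)=c_0(k)u$ with a fixed vector $u$, then
$J_T\rho=c_0(\sqrt T)u$ by the spectral theorem. This gives b) and c) for such
$\rho$, and d) follows by Fourier inversion. A general $\rho$ is a $C^2$ limit
of finite sums of such families, supported in a fixed compact interval. For c)
we take this limit in the graph norm. We conclude by a) and the bound
$\|\check\rho(t)\|\le C\langle t\rangle^{-2}\|\rho\|_{C^2}$.
\end{proof}

Given a unit vector $\nu$, write $x=(y,z)$ with $z=\nu\cdot x$ and
$y\in\nu^\perp$. A \emph{wave in the direction $\nu$} is a family of the form
\begin{equation}\label{wave}
w(k)(x)=\int_{\nu^\perp}e^{i(p\cdot y+z\sqrt{k^2-|p|^2})}a(k,p)\,dp,\qquad
a\in C_c^\infty(\{|p|<k\}).
\end{equation}
It solves $(H_0-k^2)w=0$, and it is a Schwartz function of $y$, locally
uniformly in $z$. Its \emph{state} is $f=\check w(0)\in\D$. We have
$\check w(t)=e^{-itH_0}f$, and $\hat f$ is supported at the points
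$(p,\sqrt{k^2-|p|^2})$ with $(k,p)\in\supp a$. Conversely, every $f\in\D$ with
$\nu\cdot\xi>0$ on $\supp\hat f$ is the state of the wave
\begin{equation}\label{herglotz}
w_f(k)(x)=\tfrac12(2\pi)^{-d/2}k^{d-2}\int_{S^{d-1}}
e^{ikx\cdot\omega}\hat f(k\omega)\,d\omega .
\end{equation}

\begin{lemma}\label{source}
Let $w$ be a wave in the direction $\nu$ with state $f$, and let
$Z(x)=\zeta(b_1\nu\cdot x-b_2)$ with $b_1>0$. If $V\in C_c^\infty$ and $VZ=0$,
then
\[
\Omega_+(V)f=2\pi i\,J_{H_V}\big([H_0,Z]w\big).
\]
\end{lemma}

\begin{proof}
With $f_t=e^{-itH_0}f$ we have
$\frac{d}{dt}e^{itH_V}Zf_t=ie^{itH_V}[H_0,Z]\check w(t)$. By \eqref{nonstat},
$Zf_t\to0$ as $t\to-\infty$ and $(1-Z)f_t\to0$ as $t\to+\infty$. Integrate over
$\R$ and apply Lemma~\ref{J} d).
\end{proof}

\subsection{The flat screen}\label{flat}

Write $x=(y,z)\in\R^{d-1}\times\R$ and let $e_1$ be the first basis vector of
$\R^{d-1}$. A screen has parameters $\kappa\in[\frac12,2]$,
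$\alpha\in[\frac\pi6,\frac\pi3]$ and a small $\eta>0$. Put
$q=(\kappa\sin\alpha)e_1$ and $\mu=\sqrt{\cos\alpha}$. The tangential, incident
and transmitted wave vectors are
\[
\xi^0=(\kappa e_1,0),\qquad \xi^1=(0,\kappa),\qquad \xi^2=(q,\kappa\cos\alpha).
\]
Set $\vartheta(s)=\frac\pi2\zeta(s+\frac12)$ and introduce the profiles
\begin{gather*}
a_1=\cos\vartheta,\qquad a_2=\mu^{-1}\sin\vartheta,\qquad b=2i\kappa\vartheta',\\
g_1=-\chi\sin\vartheta,\qquad g_2=\mu\chi\cos\vartheta .
\end{gather*}
Since $\chi=1$ on $\supp\vartheta'$, they satisfy
\begin{equation}\label{dark}
g_1a_1+g_2a_2=0,\qquad 2i\xi^j_za_j'=g_jb\quad(j=1,2),
\end{equation}
where $\xi^j_z$ is the last component of $\xi^j$. The screen is the real
potential
\begin{equation}\label{screen}
v(x)=2\eta^{5/4}\sum_{j=1}^2g_j(\eta z)\cos\big((\xi^j-\xi^0)\cdot x\big),
\qquad h=H_0+v .
\end{equation}
It is supported in $|\eta z|\le1$, and
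$|\partial^\beta v|\le C_\beta\eta^{5/4}$. We take $\eta$ so small that
$|v|\le1$.

Let $Z_-=\zeta(\eta z+3)$, $Z_+=\zeta(\eta z-2)$ and
$\chi_\kappa(k)=\chi((k-\kappa)/2\eta^2)$. For $|k-\kappa|\le2\eta^2$ we define
sources on the two sides of the screen by
\[
s_-(k)=[H_0,Z_-]e^{ikz},\qquad
s_+(k)=\mu^{-1}[H_0,Z_+]e^{i(q\cdot y+z\sqrt{k^2-|q|^2})}.
\]
The next lemma says that they generate nearly the same state.

\begin{lemma}\label{screenlemma}
There are $\eta_0,C>0$, depending only on $d$, such that the following holds for
$\eta\le\eta_0$. Let $A\in C_c^\infty((-\frac12,\frac12)^{d-1})$ with
$0\le A\le1$, and put $A_D(y)=A(y/D)$. Then for all sufficiently large $D$ the
vector
\[
e=J_h\big(\chi_\kappa A_D(s_--s_+)\big)
\]
satisfies $\|e\|^2\le C\eta^{5/2}D^{d-1}$.
\end{lemma}

\begin{proof}
Consider the function
\[
u_0=a_1(\eta z)e^{i\xi^1\cdot x}+a_2(\eta z)e^{i\xi^2\cdot x}
+\eta^{-1/4}b(\eta z)e^{i\xi^0\cdot x}.
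\]
We expand $(h-\kappa^2)u_0$ using
\begin{equation}\label{envelope}
(H_0-\kappa^2)\big(G(\eta z)e^{i\xi\cdot x}\big)
=\big((|\xi|^2-\kappa^2)G-2i\eta\xi_zG'-\eta^2G''\big)(\eta z)\,e^{i\xi\cdot x}.
\end{equation}
By \eqref{dark}, the coefficients of $e^{i\xi^j\cdot x}$ for $j=1,2$, and of
$e^{i\xi^0\cdot x}$, are respectively
\begin{align*}
-2i\eta\xi_z^ja_j'-\eta^2a_j''+\eta g_jb&=-\eta^2a_j'',\\
-\eta^{7/4}b''+\eta^{5/4}(g_1a_1+g_2a_2)&=-\eta^{7/4}b''.
\end{align*}
Eight terms remain. Each has the form $\gamma G(\eta z)e^{i\xi\cdot x}$, where
$\gamma\in\{\eta,\eta^{5/4}\}$, $G\in C_c^\infty((-1,1))$, and
$\xi=\xi^j+\xi^l-\xi^n$ with $n\notin\{j,l\}$. For these
\[
|\xi|^2-\kappa^2=2(\xi^j-\xi^n)\cdot(\xi^l-\xi^n).
\]
The points $\xi^0,\xi^1,\xi^2$ are distinct and lie on a quarter of a circle.
By Thales' theorem the right hand side is therefore non-zero, and by
compactness it is bounded away from zero uniformly in $\kappa$ and $\alpha$.

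For each of the eight terms, subtract
$\gamma(|\xi|^2-\kappa^2)^{-1}G(\eta z)e^{i\xi\cdot x}$ from $u_0$, and call the
result $u$. By \eqref{envelope} this cancels those terms and creates new errors
of size $O(\eta^2)$. Hence
\[
|u|\le C\eta^{-1/4},\qquad
|(h-\kappa^2)u|\le C\eta^{7/4}1_{\{|\eta z|\le1\}}.
\]
Moreover $u=e^{i\xi^1\cdot x}$ for $\eta z\le-1$ and
$u=\mu^{-1}e^{i\xi^2\cdot x}$ for $\eta z\ge1$.

Now put $\tilde u=(Z_--Z_+)u$ and
\[
\mathcal E(k)=(h-k^2)\tilde u-s_-(k)+s_+(k).
\]
This is supported in $|\eta z|\le3$, and $\mathcal E(\kappa)=(h-\kappa^2)u$.
Since $|\partial_ks_\pm|\le C$, we have
$|\partial_k\mathcal E|\le C\eta^{-1/4}$. Consequently
$|\mathcal E(k)|\le C\eta^{7/4}$ for $|k-\kappa|\le2\eta^2$, and
\[
\|\chi_\kappa A_D\mathcal E\|_\var\le C\eta^{7/4}(D^{d-1}/\eta)^{1/2}
=C\eta^{5/4}D^{(d-1)/2}.
\]
Lemma~\ref{J} c), applied to $\chi_\kappa A_D\tilde u$, gives
\[
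e=-J_h\big(\chi_\kappa A_D\mathcal E\big)
-J_h\big(\chi_\kappa[H_0,A_D]\tilde u\big).
\]
The last term has norm at most $C_{A,\eta}D^{-1}D^{(d-1)/2}$, and the claim
follows for large $D$.
\end{proof}

\section{Spherical shells}

We now assemble screens into a shell. For unit vectors $\theta_0,\theta_1$ at
angle $\pi/4$, define the open tube
\[
E(\theta_0,\theta_1;\sigma,\tau)=
\{\theta_0+s\theta_1+\xi:\ |s|<\sigma,\ |\xi|<\tau\}.
\]
A shell will move momenta from a tube around $\theta_0$ to a tube of half the
radius around $\theta_1$.

\begin{prop}\label{shell}
There are constants $\sigma_0,C>0$ depending only on $d$, and constants
$C_\beta$ depending only on $d$ and $\beta$, with the following property. Let
$0<\tau\le\sigma\le\sigma_0$, $M>0$ and $V\in C_c^\infty$. Let $f\in\D$ satisfy
\[
\supp\hat f\subseteq E(\theta_0,\theta_1;\sigma,\tau),\qquad \M(f)\le M .
\]
Then for every sufficiently large $R$ there are a potential $U\in C_c^\infty$
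and a vector $g\in\D$ such that:
\begin{enumerate}
\item $\|\partial^\beta U\|_*\le C_\beta\tau^{1/8}$ for all $\beta$. On
$\supp U$ we have $\big||x|-R\big|\le C\tau^{-1/2}$ and
$\big|x/|x|-\theta_0\big|\le C\sigma$.
\item $\supp\hat g\subseteq E(\theta_1,\theta_0;\sigma+C\tau,\tau/2)$.
\item $\|\Omega_+(V+U)g-\Omega_+(V)f\|\le C\tau^{1/8}(M\sigma)^{1/2}$.
\end{enumerate}
\end{prop}

It is essential that the bound in c) involves $f$ only through $\M(f)$. The
higher regularity of $\hat f$, which we cannot control in the iteration, affects
only the choice of auxiliary parameters.

\begin{proof}
We may assume $f\ne0$. We will choose a small $\eps_1>0$, then a large $D$, and
finally a large $R$. Constants $C$ depend only on $d$. Constants $C'$ may depend
on all the data and on $\eps_1$, but not on $D$ or $R$. The symbols $o(1)$ and
$O(R^{-1})$ refer to $R\to\infty$ with everything else fixed.

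\medskip\noindent\emph{Step 1: Choice of screens.}
Let $\omega(s)$ be the direction of $\theta_0+s\theta_1$. The map $\omega$ is
bi-Lipschitz near $s=0$, and the directions of $\supp\hat f$ lie within $C\tau$
of $\omega((-\sigma,\sigma))$. Let $0<\delta\le1$, to be fixed in terms of $d$.
Cover these directions by open caps $\Sigma_1,\dots,\Sigma_N\subseteq S^{d-1}$
of chordal radius $\delta\tau$, with centres $\omega_j$ among these directions
and with
\begin{equation}\label{N}
N\le C_\delta\,\sigma/\tau .
\end{equation}
Choose $|s_j|<\sigma$ with $|\omega_j-\omega(s_j)|\le C\tau$, and put
$\kappa_j=|\theta_0+s_j\theta_1|$. The bi-Lipschitz property gives a constant
$C_1\ge1$, independent of $\delta$, such that with $\eta=(C_1\tau)^{1/2}$
\begin{equation}\label{window}
\theta\in\Sigma_j,\quad k\theta\in\supp\hat f\quad\Longrightarrow\quad
|k-\kappa_j|\le\eta^2 .
\end{equation}

The vector $\theta_1+s_j\theta_0$ also has length $\kappa_j$, and its angle
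$\alpha_j$ with $\omega_j$ is $\pi/4+O(\sigma)$. For small $\sigma_0$ we may
thus use the screen with parameters $\kappa_j,\alpha_j,\eta$. We attach an index
$j$ to the corresponding objects $q,\mu,v,h,s_\pm,e$ from Section~\ref{flat}.
Choose an orthogonal matrix $O_j$ with
\[
O_j(0,1)=\omega_j,\qquad O_j(q_j,\kappa_j\cos\alpha_j)=\theta_1+s_j\theta_0 .
\]
For $\theta\in\Sigma_j$ let $O_{j,\theta}$ be $O_j$ followed by the plane
rotation that takes $\omega_j$ to $\theta$. Then
$\|O_{j,\theta}-O_j\|\le\delta\tau$.

Suppose $|k-\kappa_j|\le\eta^2$ and $|p-q_j|\le\delta\tau$. Put
$s=(k^2-|q_j|^2)^{1/2}-\kappa_j\cos\alpha_j=O(\tau)$. Since
$\omega_j=\theta_0+O(\sigma)$,
\begin{align*}
O_{j,\theta}\big(p,\sqrt{k^2-|p|^2}\big)
&=\theta_1+s_j\theta_0+s\omega_j+O(\delta\tau)\\
&=\theta_1+(s_j+s)\theta_0+O(\sigma\tau+\delta\tau),
\end{align*}
with constants depending only on $d$. Fix $\delta$ and $\sigma_0$ so small that
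the last error is less than $\tau/2$. For all such $j,\theta,k,p$ we then have
\begin{equation}\label{prism}
O_{j,\theta}\big(p,\sqrt{k^2-|p|^2}\big)\in
E(\theta_1,\theta_0;\sigma+C\tau,\tau/2).
\end{equation}

\medskip\noindent\emph{Step 2: Tiling the sphere.}
Let $\Sigma=\bigcup_j\Sigma_j$. For large $R$ there is a finite set $\mathcal F$
of facets with the following properties. Each $F\in\mathcal F$ has an index
$j(F)$, a direction $\theta_F\in\Sigma_{j(F)}$ and the frame
$O_F=O_{j(F),\theta_F}$. The $\theta_F$ lie in a compact subset of $\Sigma$
independent of $R$. The cubes
\[
Q_F=R\theta_F+O_F\big((-\tfrac D2,\tfrac D2)^d\big)
\]
are pairwise disjoint, and
\begin{equation}\label{fill}
\#\mathcal F\,(D/R)^{d-1}\ge(1-\eps_1)|\Sigma| .
\end{equation}
To see this, take $\eps_3\ll\eps_2\ll\eps_1$. By Vitali's theorem, all but a
fraction $\eps_1/2$ of $\Sigma$ is covered by finitely many disjoint closed caps
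of radius at most $\eps_3$, each contained in some $\Sigma_j$. For such a cap
with centre $\theta$, take the lattice
$R\theta+(1+\eps_2)D\,O_{j,\theta}(\mathbb Z^{d-1}\times\{0\})$. Project it
radially to the sphere $|x|=R$ and keep the points that lie over the cap. The
frames vary by $O(\eps_3)$ over the cap, and the projection changes difference
vectors by a relative amount $O(\eps_3)$. So the resulting cubes are disjoint.
Cubes over different caps are disjoint for large $R$, and counting lattice
points gives \eqref{fill}.

For a function $\varphi(y,z)$ write
$\varphi^F(x)=\varphi(O_F^{-1}(x-R\theta_F))$. We define
\[
U=\sum_{F\in\mathcal F}\Big(v_{j(F)}\prod_{i=1}^{d-1}
\zeta\big(\tfrac D2-|y_i|\big)\Big)^F,\qquad H=H_{V+U}.
\]
In the coordinates of $Q_F$ we have
\begin{equation}\label{local}
|x|=R+z+O(R^{-1}),\qquad x/|x|=\theta_F+O(R^{-1})\qquad\text{on }Q_F .
\end{equation}
For large $D$ and $R$, the potential $U$ is therefore supported in
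$\big||x|-R\big|<2/\eta$, over $\Sigma$, and
$|\partial^\beta U|\le C_\beta\eta^{5/4}$. This proves a).

Fix $A$ as in Lemma~\ref{screenlemma}, equal to $1$ on a set of measure at least
$1-\eps_1$.

\medskip\noindent\emph{Step 3: The incident wave.}
Choose $b_0>0$ such that $Z_0=\zeta(\theta_0\cdot x-b_0)$ satisfies $VZ_0=0$.
Put $u=Z_0w_f$, with $w_f$ from \eqref{herglotz}, and
$Z_R=\zeta(\eta(|x|-R)+3)$. The potential $V+U$ annihilates $(1-Z_R)u$, so
\[
(H-k^2)\big((1-Z_R)u\big)=(1-Z_R)[H_0,Z_0]w_f-[H_0,Z_R]u .
\]
Apply Lemma~\ref{J} c). As $R\to\infty$ we have $U\to0$ pointwise and boundedly.
Hence Lemma~\ref{stable} and Lemma~\ref{J} a), d) give
\[
J_H\big([H_0,Z_R]u\big)=J_H\big((1-Z_R)[H_0,Z_0]w_f\big)
\longrightarrow J_{H_V}\big([H_0,Z_0]w_f\big).
\]
By Lemma~\ref{source} this means
\begin{equation}\label{in1}
\Omega_+(V)f=2\pi i\,J_H\big([H_0,Z_R]u\big)+o(1).
\end{equation}

Next apply stationary phase \cite[Section 7.7]{H1} to \eqref{herglotz}. The
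cut-off $Z_0$ removes the contribution of the stationary point
$\omega=-x/|x|$, and we get
\[
u(k)(r\theta)=r^{-(d-1)/2}e^{ikr}\big(\phi(k,\theta)+O(r^{-1})\big),\qquad
\phi(k,\theta)=c_dk^{(d-3)/2}\hat f(k\theta),
\]
with a constant $c_d$. The remainder $O(r^{-1})$ is uniform in $k$ and $\theta$,
and it may be differentiated in $k$ and $r$. Since $s_-(k)$ is a function of $z$
alone and is the same for all $j$, we obtain
\begin{equation}\label{in2}
e^{-ikR}[H_0,Z_R]u=R^{-(d-1)/2}\phi(k,x/|x|)\,s_-(k)(|x|-R)+O(R^{-1})
\end{equation}
in the norm $\|\cdot\|_\var$. Introduce
\[
c_F(k)=R^{-(d-1)/2}\phi(k,\theta_F),\qquad
\rho_\pm=\sum_Fc_F\,(A_Ds_{\pm,j(F)})^F .
\]
By \eqref{window}, $c_F$ is supported in $|k-\kappa_{j(F)}|\le\eta^2$. The sets
$Q_F\cap\{|x|=R\}$ are disjoint and have area $(1+o(1))D^{d-1}$. Also
$\int|\phi(k,\theta)|^2d\theta\le CM$. Thus for large $R$, all $k$ and $l\le3$,
\begin{equation}\label{riemann}
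D^{d-1}\sum_F|c_F(k)|^2\le CM,\qquad
D^{d-1}\sum_F|\partial_k^lc_F(k)|^2\le C' .
\end{equation}

Let $\mathcal A=\sum_F1_{Q_F}A_D^F$. By \eqref{local}, $\rho_-$ equals
$\mathcal A$ times the leading term in \eqref{in2}, up to $O(R^{-1})$ in
$\|\cdot\|_\var$. That leading term is supported in
\[
\{x:\ x/|x|\in\Sigma,\ -3\le\eta(|x|-R)\le-2\}.
\]
By \eqref{fill}, $\mathcal A=1$ on all but a fraction $2\eps_1+o(1)$ of this
set. Therefore
\[
\|e^{-ikR}[H_0,Z_R]u-\rho_-\|_\var\le C_{f,\tau}\eps_1^{1/2}+o(1),
\]
where $C_{f,\tau}$ is independent of $\eps_1$, $D$ and $R$. By Lemma~\ref{J}
a), b),
\begin{equation}\label{phase}
\|J_H(e^{ikR}\rho)\|\le\|J_H\rho\|\le\|\rho\|_\var
\end{equation}
for any family $\rho$. Together with \eqref{in1} this gives
\begin{equation}\label{in3}
\|\Omega_+(V)f-2\pi i\,J_H(e^{ikR}\rho_-)\|\le
2\pi C_{f,\tau}\eps_1^{1/2}+o(1).
\end{equation}

\medskip\noindent\emph{Step 4: Crossing the shell.}
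We compare $H$ with the direct sum $\mathbf H=\bigoplus_Fh_{j(F)}$ on
$\bigoplus_FL^2(\R^d)$. Take $\Xi\in C_c^\infty((-\frac12,\frac12)^d)$ with
$0\le\Xi\le1$ and $\Xi=1$ near $\supp A\times\{0\}$. Put $\Xi_D=\Xi(\cdot/D)$
and
\[
\mathcal I\big((\psi_F)_F\big)=\sum_F(\Xi_D\psi_F)^F .
\]
The cubes are disjoint, so $\|\mathcal I\|\le1$. For large $D$ and $R$ we have
$V+U=v_{j(F)}^F$ on $\supp\Xi_D^F$. So $H\mathcal I-\mathcal I\mathbf H$
involves only the commutators $[H_0,\Xi_D]$, and Duhamel's formula yields
\begin{equation}\label{duhamel}
\|(e^{itH}\mathcal I-\mathcal Ie^{it\mathbf H})\psi\|\le
C'|t|D^{-1}\|(\mathbf H+2)\psi\| .
\end{equation}
Consider the family
$\boldsymbol\rho=\big(c_FA_D(s_{-,j(F)}-s_{+,j(F)})\big)_F$. For large $D$ it
satisfies $\mathcal I\boldsymbol\rho=\rho_--\rho_+$. By \eqref{riemann} and
three integrations by parts in $k$,
$\|(\mathbf H+2)\check{\boldsymbol\rho}(t)\|\le C'\langle t\rangle^{-3}$.
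Hence Lemma~\ref{J} d) and \eqref{duhamel} give
\[
\|J_H(\rho_--\rho_+)\|\le\|J_{\mathbf H}\boldsymbol\rho\|+C'D^{-1}.
\]

Since $c_F=c_F\chi_{\kappa_{j(F)}}$, Lemma~\ref{J} b) shows that the $F$-th
component of $J_{\mathbf H}\boldsymbol\rho$ is $c_F(\sqrt{h_j})e_j$ with
$j=j(F)$. All facets with the same index share the operator $h_j$ and the vector
$e_j$. So the spectral theorem, \eqref{riemann}, Lemma~\ref{screenlemma} and
\eqref{N} imply
\[
\|J_{\mathbf H}\boldsymbol\rho\|^2
\le\sum_{j=1}^N\Big(\sup_k\sum_{F:\,j(F)=j}|c_F(k)|^2\Big)\|e_j\|^2
\le CNM\eta^{5/2}\le CM\sigma\tau^{1/4}.
\]
We arrive at
\begin{equation}\label{cross}
\|J_H(\rho_--\rho_+)\|\le C\tau^{1/8}(M\sigma)^{1/2}+C'D^{-1}.
\end{equation}

\medskip\noindent\emph{Step 5: The transmitted wave.}
For $|k-\kappa_j|\le2\eta^2$ define
\[
w_j(k)(y,z)=\frac{\mu_j^{-1}}{(2\pi)^{(d-1)/2}}\int\hat A(p)\,
\chi\Big(\frac{|p|}{\delta\tau D}\Big)
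e^{i(q_j+p/D)\cdot y+iz\sqrt{k^2-|q_j+p/D|^2}}dp .
\]
Then $e^{ikR}c_Fw_{j(F)}^F$ is a wave in the direction $\theta_F$, in the sense
of \eqref{wave}. Let $g$ be the sum over $F$ of the states of these waves.
Statement b) follows from \eqref{prism}.

The function $Z_+^F=\zeta(\eta(\theta_F\cdot x-R)-2)$ vanishes on the ball
$|x|\le R+2/\eta$, which contains $\supp(V+U)$. Applying Lemma~\ref{source} to
each facet, we obtain the exact identity
\begin{equation}\label{out1}
\Omega_+(V+U)g=2\pi i\,J_H(e^{ikR}\tilde\rho_+),\qquad
\tilde\rho_+=\sum_Fc_F\big([H_0,Z_+]w_{j(F)}\big)^F .
\end{equation}

It remains to compare $\tilde\rho_+$ with $\rho_+$. Put
$r_j=[H_0,Z_+]w_j-A_Ds_{+,j}$, which is supported in $2\le\eta z\le3$. After the
plane wave $e^{i(q_j\cdot y+z\sqrt{k^2-|q_j|^2})}$ is factored out, the
integrand defining $w_j$ becomes $e^{ip\cdot y/D}\hat A(p)B_j(p/D,z,k)$. Here
$B_j$ is smooth, compactly supported in its first variable, and
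$B_j(0,z,k)=1$. The function $\hat A(p)(B_j(p/D,z,k)-1)$ and its derivatives in
$z$ and $k$ are thus $O(D^{-1})$ in every Schwartz seminorm in $p$. It follows
that
\[
|r_j|+|\partial_kr_j|\le C'D^{-1}\langle y/D\rangle^{-d-1}
1_{\{2\le\eta z\le3\}} .
\]
The centres $R\theta_F$ are $D$-separated, so
$\sum_F\langle(x-R\theta_F)/D\rangle^{-d-1}\le C$ for all $x$. The
Cauchy--Schwarz inequality with these weights gives, for any numbers $b_F$ and
$l=0,1$,
\[
\Big\|\sum_Fb_F(\partial_k^lr_{j(F)})^F\Big\|^2\le
C'D^{-2}D^{d-1}\sum_F|b_F|^2 .
\]
By \eqref{riemann} we conclude that
\begin{equation}\label{out2}
\|\tilde\rho_+-\rho_+\|_\var\le C'D^{-1}.
\end{equation}

Combining \eqref{in3}, \eqref{cross}, \eqref{out1} and \eqref{out2}, and using
\eqref{phase}, we find
\[
\|\Omega_+(V+U)g-\Omega_+(V)f\|\le C\tau^{1/8}(M\sigma)^{1/2}
+2\pi C_{f,\tau}\eps_1^{1/2}+C'D^{-1}+o(1).
\]
Choosing $\eps_1$, $D$ and $R$ in this order proves c).
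\end{proof}

By the scaling $V\mapsto\kappa^2V(\kappa\,\cdot)$, Proposition~\ref{shell} also
holds for the tubes $\kappa E(\theta_0,\theta_1;\sigma,\tau)$, for any
$\kappa>0$. The constants $C$ and $C_\beta$ then depend on $\kappa$ as well.

\section{Failure of completeness}

In this last section we iterate Proposition~\ref{shell} to prove
Theorem~\ref{main}, and we deduce Corollary~\ref{incomplete}. To reach all
energies we run countably many iterations, each in its own cone of directions.

\subsection{Construction of the potential}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $(\kappa_m)_{m\ge1}$ be dense in $(0,\infty)$. Let $\theta_0^m$ and
$\theta_1^m$ be the unit vectors in the $(x_1,x_2)$-plane with polar angles
$2^{-m-1}$ and $2^{-m-1}+\pi/4$. Their lower indices are read modulo $2$. Let
$\Gamma_m$ be the closed cone of vectors making an angle at most $2^{-m-4}$ with
$\theta_0^m$ or $\theta_1^m$. These cones meet each other only at the origin,
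and they lie in $\Gamma=\{x_1\ge0\}$.

Let $C_m$ and $C_{m,\beta}$ be the constants of Proposition~\ref{shell} for the
scale $\kappa_m$. For a small $\sigma_m>0$ and $l\ge0$ put
\begin{gather*}
\tau_{m,l}=2^{-l}\sigma_m,\qquad
\sigma_{m,l}=\sigma_m+C_m\sum_{i<l}\tau_{m,i}\le(1+2C_m)\sigma_m,\\
E_{m,l}=\kappa_mE(\theta_l^m,\theta^m_{l+1};\sigma_{m,l},\tau_{m,l}).
\end{gather*}
The tube $E_{m,0}$ contains a ball of radius $\kappa_m\sigma_m$. A rescaled bump
function gives a unit vector $f_m\in\D$ with $\supp\hat f_m\subseteq E_{m,0}$ and
$\M(f_m)\le C/(\kappa_m\sigma_m)$. We will apply Proposition~\ref{shell} to
$E_{m,l}$ with $M=2\M(f_m)$. The error in part c) is then at most
$K_m\tau_{m,l}^{1/8}$, where $K_m$ is independent of $\sigma_m$ and $l$. Fix
$\sigma_m$ so small that the proposition applies for all $l$, and so that:
\begin{itemize}
\item $K_m\sum_l\tau_{m,l}^{1/8}\le\eps/4$, and
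$C_{m,\beta}\sum_l\tau_{m,l}^{1/8}\le2^{-m}\eps$ for $|\beta|\le m$;
\item the tubes $E_{m,l}$ and the shells produced from them lie in $\Gamma_m$;
\item every $\xi\in E_{m,l}$ satisfies $\big||\xi|-\kappa_m\big|\le1/m$ and
$\big|\xi/|\xi|-\theta_l^m\big|\le\eps$.
\end{itemize}

Choose a sequence $m_1,m_2,\dots$ in which every positive integer occurs
infinitely often. Let $l(m,n)$ be the number of occurrences of $m$ among
$m_1,\dots,m_n$. For $V\in C_c^\infty$ set
\[
\Delta_m(V,l)=\dist\big(\Omega_-(V)f_m,\ \Omega_+(V)\Ran P_{E_{m,l}}\big).
\]
The distance is attained at $\Omega_+(V)P_{E_{m,l}}S(V)f_m$. Starting from
$V_0$, we construct $V_n=V_{n-1}+U_n\in C_c^\infty$ and times $t_n\ge n$ such
that
\begin{equation}\label{induction}
\Delta_m(V_n,l(m,n))\le K_m\sum_{i<l(m,n)}\tau_{m,i}^{1/8}
+\eps\sum_{i=1}^n2^{-i-2}
\end{equation}
whenever $l(m,n)\ge1$. Note that the right hand side is at most $\eps/2$.

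Suppose that $n-1$ steps have been made, and put $m=m_n$ and $l=l(m,n-1)$. If
$l=0$, we first replace $f_m$ by a translate $f_m(\cdot-y)$ with
$y\perp\theta_0^m$. This does not change $|\hat f_m|$. By \eqref{nonstat},
\[
\int_\R\|V_{n-1}e^{-itH_0}f_m(\cdot-y)\|\,dt\to0\qquad\text{as }|y|\to\infty .
\]
So both $\Omega_\pm(V_{n-1})f_m$ can be made arbitrarily close to $f_m$, and we
arrange that $\Delta_m(V_{n-1},0)\le2^{-n-4}\eps$. From then on $f_m$ is fixed.

The operator $S(V_{n-1})$ is a contraction that commutes with $H_0$. Hence
$f'=P_{E_{m,l}}S(V_{n-1})f_m$ satisfies $\M(f')\le\M(f_m)$. Restrict $\hat f'$
to a large compact subset of $E_{m,l}$, and average it against a smooth
approximate identity on the group of rotations and dilations. By Minkowski's
inequality this gives $f\in\D$ with
\[
\supp\hat f\subseteq E_{m,l},\qquad \M(f)\le2\M(f_m),\qquad
\|f-f'\|\le2^{-n-4}\eps .
\]
Apply Proposition~\ref{shell} to $V_{n-1}$ and $f$, and let $U_n$ be the
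resulting shell. We obtain
\begin{align*}
\Delta_m(V_n,l+1)&\le\Delta_m(V_{n-1},l)+2^{-n-4}\eps+K_m\tau_{m,l}^{1/8}\\
&\quad+\|\Omega_-(V_n)f_m-\Omega_-(V_{n-1})f_m\| .
\end{align*}

The radius $R$ of the shell is still free. As $R\to\infty$, Lemma~\ref{stable}
shows that $\Omega_-(V_n)\psi\to\Omega_-(V_{n-1})\psi$ whenever $\hat\psi$ is
supported in $\Gamma$. It also shows that
$\Omega_+(V_n)\psi\to\Omega_+(V_{n-1})\psi$ whenever $\hat\psi$ is supported in
$\Gamma_{m'}$ with $m'\ne m$. In particular, for $m'\ne m$ and each $l'$,
\[
\limsup_{R\to\infty}\Delta_{m'}(V_n,l')\le\Delta_{m'}(V_{n-1},l').
\]
Only finitely many indices have occurred so far. We may therefore fix $R$ so
large that \eqref{induction} holds, that $\supp U_n$ lies outside the ball of
radius $n$, and that
\begin{equation}\label{freeze}
\big\|\big(\Omega_-(V_n)-\Omega_-(V_{n-1})\big)e^{-it_iH_0}f_{m_i}\big\|
\le2^{-n-2}\eps,\qquad i<n .
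\end{equation}

By \eqref{induction}, $\Omega_-(V_n)f_m$ lies within $\eps/2$ of a vector
$\Omega_+(V_n)\psi$ with $\psi\in\Ran P_{E_{m,l+1}}$. The evolution of the latter
vector approaches $e^{-itH_0}\psi\in\Ran P_{E_{m,l+1}}$ as $t\to\infty$. Using
the intertwining property, we can thus choose $t_n\ge n$ such that
\begin{equation}\label{time}
\|(1-P_{E_{m,l+1}})\Omega_-(V_n)e^{-it_nH_0}f_m\|\le3\eps/4 .
\end{equation}
This completes the $n$-th step.

Define $V=V_0+\sum_nU_n$. By the choice of the $\sigma_m$ we have
$\sum_n\|U_n\|_*\le\eps$, and $\sum_n\|\partial^\beta U_n\|_*<\infty$ for every
$\beta$. This proves a). In particular $V$ satisfies Condition~\ref{cond}, so
its wave operators exist by Theorem~\ref{exist}. Lemma~\ref{stable} gives
$\Omega_-(V_n)\psi\to\Omega_-(V)\psi$ when $\hat\psi$ is supported in $\Gamma$.
From \eqref{time}, \eqref{freeze} and the intertwining property we get
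\[
\|(1-P_{E_{m,l(m,n)}})e^{-it_nH_V}\Omega_-(V)f_m\|\le\eps
\qquad\text{whenever }m_n=m .
\]
Given $I$, choose $m$ so that $k^2\in I$ whenever $|k-\kappa_m|\le1/m$. Take
$f=f_m$ and $E_l=E_{m,l}$, and take as the $l$-th time the $t_n$ belonging to the
$l$-th occurrence of $m$. Since $|E_{m,l}|\to0$ as $l\to\infty$, this proves b).
\end{proof}

\subsection{Proof of the corollary}

\begin{proof}[Proof of Corollary~\ref{incomplete}]
Take $f$, $t_l$ and $E_l$ from Theorem~\ref{main} b). For any $\psi\in L^2$,
\[
|\langle\psi,Sf\rangle|
=\lim_{l\to\infty}|\langle e^{-it_lH_0}\psi,e^{-it_lH}\Omega_-f\rangle|
\le\limsup_{l\to\infty}\|P_{E_l}\psi\|+\eps\|\psi\|=\eps\|\psi\|,
\]
because $|E_l|\to0$. Hence $\|Sf\|\le\eps<1$, and
$\Omega_-f\notin\Ran\Omega_+$. This proves a).

The vector $(1-\Omega_+\Omega_+^*)\Omega_-f$ is non-zero. It belongs to
$\ac\ominus\Ran\Omega_+$ and to the range of $1_I(H)$. As $I$ was arbitrary, the
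spectrum of $H$ on this subspace contains $[0,\infty)$. It is also contained in
the essential spectrum of $H$, which is $[0,\infty)$ since $V$ tends to zero at
infinity. Complex conjugation commutes with $H$ and exchanges $\Ran\Omega_+$ and
$\Ran\Omega_-$, so the same holds for the other sign.
\end{proof}

\end{document}
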